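\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Weighted Matrix Rounding and a Counterexample\\ to the Morell--Skutella Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Morell and Skutella conjectured that every single-source flow in an acyclic
digraph can be made unsplittable while changing the flow on each arc by at
most the largest demand $\dmax$. We disprove this conjecture.

The bound fails by a constant factor. For every $\eps>0$ we construct a flow
such that each unsplittable flow differs from it by at least
$(6/5-\eps)\dmax$ on some arc. The only demands are $4$ and $5$. Unlike the
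recent counterexample to Goemans' conjecture, the construction uses no costs.

The same idea refutes the weighted carpooling conjecture, the special case
that asks for a matrix rounding with small weighted errors in all initial
row intervals. Here the error can be $(11/10-\eps)\dmax$. Both conjectures
fail for any two demand values whose ratio lies strictly between $1/2$ and $1$.
\end{abstract}

\section{Introduction}

This paper is about a rounding problem that arises in network routing and in
scheduling. We show that when a flow is rounded so that each commodity uses a
single path, errors larger than the largest demand can be unavoidable.

A \emph{network} is an acyclic digraph $(V,A)$ with one source, sinks
$t_1,\dots,t_n$, and demands $d_1,\dots,d_n>0$. Put $\dmax:=\max_j d_j$. A
\emph{flow} is a vector $x\in\R^A_{\ge0}$ whose net inflow is $d_j$ at $t_j$
and zero at every other vertex except the source. A flow $y$ is
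\emph{unsplittable} if there are paths $P_j$ from the source to $t_j$ with
$y_a=\sum_{j:\,a\in P_j}d_j$ for all $a\in A$. We write $[1..n]$ for
$\{1,\dots,n\}$. Our main result is the following.

\begin{theorem}\label{tflow}
For every integer $k\ge1$ there is a network with at most $2\cdot15^k$
vertices and demands in $\{4,5\}$, together with a flow $x$, such that every
unsplittable flow $y$ satisfies
\[
  \max_{a\in A}|y_a-x_a|\;\ge\;\tfrac65\,(1-2^{-k})\,\dmax .
\]
\end{theorem}

\noindent
For $k\ge3$ the right-hand side exceeds $\dmax$. This disproves a conjecture
of Morell and Skutella~\cite{MS}. A smaller counterexample, with $25$ sinks,
is given at the end of Section~\ref{spairs}.

\subsection{The Morell--Skutella Conjecture}

Dinitz, Garg and Goemans~\cite{DGG} proved that for every flow $x$ there is an
unsplittable flow $y$ with $y_a\le x_a+\dmax$ on all arcs. Morell and
Skutella~\cite{MS} proved that there is also one with $y_a\ge x_a-\dmax$ on
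all arcs. They conjectured that a single unsplittable flow achieves both
bounds, that is,
\begin{equation}\label{eMS}
  \forall a\in A:\quad |y_a-x_a|\le\dmax .
\end{equation}

They verified this for demands that form a chain under divisibility. Traub,
Vargas Koch and Zenklusen~\cite{TVZ} proved it for planar networks, and
Majthoub Almoghrabi, Skutella and Warode~\cite{MSW} obtained a stronger
statement for series-parallel digraphs. Swamy, Traub, Vargas Koch and
Zenklusen~\cite{STVZ} showed that the conjecture would give, in every network,
an unsplittable flow with error at most $2\dmax$ that costs no more than $x$.
The conjecture is still listed as open in the recent work of B\'erczi, Liu,
Reis and Tarnawski~\cite[Conjecture~4]{BLRT}.

To our knowledge, the best previous lower bound on the factor in front of
$\dmax$ in~\eqref{eMS} was $1$. It is approached by one demand spread evenly
over many parallel arcs. Theorem~\ref{tflow} raises the bound to $6/5$. We do
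not decide whether~\eqref{eMS} holds with some larger constant factor.

\subsection{Weighted Carpooling}

One special case of the conjecture is a matrix rounding problem. To state it,
we need the following notions.

\begin{definition}
An \emph{assignment matrix} is a matrix $X\in[0,1]^{m\times n}$ with all
column sums equal to one, together with column weights $d_1,\dots,d_n>0$. A
\emph{rounding} of $X$ is a matrix $Y\in\{0,1\}^{m\times n}$ with all column
sums equal to one such that $y_{ij}=0$ whenever $x_{ij}=0$. If $y_{ij}=1$, we
say that column $j$ \emph{goes to} row $i$.
\end{definition}

\noindent
The \emph{weighted carpooling conjecture} (see \cite[Conjecture~2]{LR} and
\cite[Conjecture~2]{BLRT}) asserts that every assignment matrix has a rounding
with
\begin{equation}\label{ecar}
  \forall i\in[1..m],\ t\in[1..n]:\quad
  \bigg|\sum_{j=1}^t d_j(y_{ij}-x_{ij})\bigg|\le\dmax .
\end{equation}
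It would imply an integrality gap of at most $3$ for minimizing the maximum
flow time under restricted assignment~\cite{MS,LR}. For equal weights it is a
theorem of Tijdeman~\cite{Tij}. Liu and Reis~\cite{LR} proved~\eqref{ecar} for
arbitrary weights when zeros of $X$ may be rounded up. When zeros must be
kept, Bansal, Rohwedder and Svensson~\cite{BRS} proved the bound
$O(\sqrt{\log n})\,\dmax$. We show that this conjecture is false as well.

\begin{theorem}\label{tmatrix}
Let $\half<\lambda<1$, let
$\theta:=\min\{\frac{1-\lambda}{3},\frac{2\lambda-1}{4}\}$, and let
$0<\eps<\theta$. There is an assignment matrix $X$ with $O(1/\eps)$ rows and
columns, two nonzero entries per column, and weights in $\{\lambda,1\}$, such
that every rounding $Y$ satisfies
\[
  \max_{i,t}\bigg|\sum_{j=1}^t d_j(y_{ij}-x_{ij})\bigg|\;\ge\;1+\theta-\eps .
\]
For $\lambda=\frac7{10}$ the right-hand side is $\frac{11}{10}-\eps$.
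\end{theorem}

\noindent
By the reductions in Section~\ref{sprelim}, the bound~\eqref{eMS} therefore
fails for demands in $\{\lambda,1\}$ whenever $\half<\lambda<1$. At both ends
of this interval one demand divides the other, and~\eqref{eMS} holds
by~\cite{MS}.

\subsection{Other Counterexamples}

Goemans conjectured that the upper bound of Dinitz, Garg and Goemans can be
met without increasing a given linear cost. In July 2026, Rybin announced a
counterexample with three sinks, which was formally verified in~\cite{RHQ}.
It also refutes the version of~\eqref{eMS} with costs. As
Afrasyab~\cite{Afr} points out, however, Rybin's network is planar, so it
satisfies~\eqref{eMS} by~\cite{TVZ}. We borrow one feature from that example:
two heavy commodities each meet a lighter one on a separate arc, and all three
meet on a further arc.

A conjecture of Liu and Reis on the more general problem in which weights
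depend on the row was refuted by Muffatti, as reported in~\cite{BLRT}. That
result left~\eqref{ecar} open.

\subsection{Rounding by Pairs}

Our construction resembles the way Doerr, Friedrich, Klein and Osbild~\cite{DFKO}
round half-integral matrices. They group the fractional entries of each row
and of each column into pairs and round up exactly one entry of every pair.
The pairs link up into even cycles, and each cycle has just two roundings, the
alternating ones. Both are good, because a complete pair causes no error.

In~\cite{DFKO} the pairs are chosen by the algorithm. We build instances in
which the error bound \emph{forces} them, and we give the members of a pair
different weights. Three columns of weights $5,4,5$ joined by forced pairs
again have just two roundings. On a suitable arc these differ by $5-4+5=6$, so
the three columns act like one commodity of demand $6$. This is the origin of
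the factor $6/5$.

To force the pairs we need a large error that is already present nearby. We
produce it in rounds, each of which halves the distance of the error from $6$.
Since we cannot know where the error will occur, we place a private copy of
the construction at every possible position. This device is familiar from
tree-shaped lower bounds in discrepancy theory, such as Hoffman's example
(see~\cite{Mat}).

\section{Preliminaries}\label{sprelim}

In this section we reduce the construction of networks to that of matrices.
Let $Y$ be a rounding of an assignment matrix $X$. For a set $S$ of rows,
define its \emph{load} and its \emph{error} by
\[
  L(S):=\sum_{i\in S}\sum_{j=1}^n d_jy_{ij},\qquad
  e(S):=L(S)-\sum_{i\in S}\sum_{j=1}^n d_jx_{ij}.
\]
The error is additive over disjoint sets of rows, and the set of all rows has
error zero.

A \emph{tree instance} is an assignment matrix together with a tree whose
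vertices are the rows. Deleting an edge splits the tree into two \emph{sides},
whose errors are negatives of each other. The instance \emph{forces error} $c$
if for every rounding some edge has a side $S$ with $|e(S)|\ge c$.

\begin{lemma}\label{lflow}
Assume that a tree instance with $m$ rows and column weights $d_1,\dots,d_n$
forces error $c$. Then there is a network with $m+n$ vertices and demands
$d_1,\dots,d_n$, together with a flow $x$, such that $\max_a|y_a-x_a|\ge c$ for
every unsplittable flow $y$.
\end{lemma}

\begin{proof}
Take any row as the source and direct the tree away from it. For each column
$j$ add a sink $t_j$. For each $x_{ij}>0$ add an arc $(i,t_j)$ with flow
$d_jx_{ij}$. If $a$ is a tree arc and $S$ is the side containing its head, put
$x_a:=\sum_{i\in S}\sum_j d_jx_{ij}$. The digraph is acyclic, and $x$ is a flow.

A path from the source to $t_j$ follows the tree to some row $i$ with
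$x_{ij}>0$ and then takes the arc $(i,t_j)$. Hence an unsplittable flow $y$
defines a rounding, in which column $j$ goes to this row $i$. The path uses
the tree arc $a$ if and only if $i\in S$. Thus $y_a-x_a=e(S)$, and the claim
follows.
\end{proof}

\noindent
Initial row intervals fit into the same framework. The following reduction is
known~\cite{MS,LR}.

\begin{lemma}\label{lprefix}
Assume that every rounding $Y$ of an assignment matrix $X$ satisfies
$|\sum_{j=1}^t d_j(y_{ij}-x_{ij})|\ge c$ for some $i$ and $t$. Then there is a
tree instance with the same column weights that forces error $c$.
\end{lemma}

\begin{proof}
Take a row $(i,j)$ for each $i\in[1..m]$ and $j\in[1..n]$, and one more
row~$o$. Row $(i,j)$ has the entry $x_{ij}$ in column $j$, and all other
entries are zero. The tree is the union of the paths
$(i,1),(i,2),\dots,(i,n),o$. Roundings of the new matrix correspond to
roundings of $X$. The set $\{(i,1),\dots,(i,t)\}$ is a side of an edge, and
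its error is $\sum_{j=1}^t d_j(y_{ij}-x_{ij})$.
\end{proof}

\noindent
Below, we specify an assignment matrix by listing the weighted entries
$d_jx_{ij}$. The weight $d_j$ is then the sum of column $j$.

\section{Forcing Large Errors}

In this section we prove Theorem~\ref{tflow}. We first show that it suffices
to find a small tree instance that turns a given error into a larger one. We
then obtain such an instance from forced pairs.

\subsection{The Insertion Method}

In the following definition, $\sigma$ stands for an error that enters the
instance from outside at one row and leaves it at another.

\begin{definition}\label{damp}
An \emph{$(s,c)$-amplifier} is a tree instance with two distinguished rows,
its \emph{input} and its \emph{output}, that has the following property. For
every rounding and every real $\sigma\ge s$, there is an edge whose side $S$
not containing the output satisfies $|e_\sigma(S)|\ge c$. Here
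\[
  e_\sigma(S):=\begin{cases}
    e(S)+\sigma,&\text{if $S$ contains the input,}\\
    e(S),&\text{otherwise.}
  \end{cases}
\]
\end{definition}

\begin{lemma}\label{linsert}
Let $I$ be a tree instance with $q$ edges that forces error $s$, and let
$\Gamma$ be an $(s,c)$-amplifier with $h$ edges. Then there is a tree instance
$I'$ with $(2h+3)q$ edges that forces error $c$. Its columns are those of $I$
and those of $2q$ copies of $\Gamma$.
\end{lemma}

\begin{proof}
For each edge $uv$ of $I$, take two new copies $\Gamma_{uv}$ and $\Gamma_{vu}$
of $\Gamma$. Delete the edge $uv$. Join $u$ to the input of $\Gamma_{uv}$, join
$v$ to the input of $\Gamma_{vu}$, and join the two outputs to each other.
This gives a tree with $(2h+3)q$ edges. The matrix of $I'$ is block diagonal,
with one block for $I$ and one for each copy of $\Gamma$.

Consider a rounding of $I'$. It restricts to a rounding of each block. In
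particular, the full row set of each copy of $\Gamma$ has error zero. Since
$I$ forces error $s$, some edge $uv$ of $I$ has a side $U$ in $I$ with
$e(U)\ge s$. Name the ends so that $u\in U$.

In $I'$, consider the edge from $u$ to the input of $\Gamma_{uv}$, and let
$U'$ be its side containing $u$. This side consists of $U$ and of the complete
copies of $\Gamma$ that replaced edges inside $U$. Therefore
\[
  \sigma:=e(U')=e(U)\ge s .
\]

By Definition~\ref{damp}, some edge $f$ of $\Gamma_{uv}$ has a side $S$ in
$\Gamma_{uv}$ that avoids the output and satisfies $|e_\sigma(S)|\ge c$. In
$I'$, the set $U'$ is attached to $\Gamma_{uv}$ at the input, and all other
rows outside $\Gamma_{uv}$ are attached through the output. Hence the
corresponding side of $f$ in $I'$ is $S\cup U'$ if $S$ contains the input, and
$S$ otherwise. In both cases its error is $e_\sigma(S)$.
\end{proof}

\subsection{Forcing Pairs}\label{spairs}

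For $c\in[3,6]$, let $\Gamma(c)$ be the tree instance in Figure~\ref{famp}. All
its entries are nonnegative. Its tree is the path
$a_1,a_2,a_3,o,b_3,b_2,b_1$, its input is $a_2$, and its output is $o$. The
sides that avoid $o$ are
\[
  A_i:=\{a_1,\dots,a_i\}\quad\text{and}\quad B_i:=\{b_1,\dots,b_i\},
  \qquad i\in[1..3].
\]
Of these, exactly $A_2$ and $A_3$ contain the input.

\begin{figure}[ht]
\[
\begin{array}{c|cccc}
      & 1 & 2   & 3   & 4\\\hline
  a_1 & 2 & c-2 & 0   & 0\\
  a_2 & 0 & 0   & 0   & c-3\\
  a_3 & 0 & 0   & 7-c & 0\\
  o   & 0 & 0   & 0   & 0\\
  b_3 & 0 & 7-c & 0   & 0\\
  b_2 & 0 & 0   & 0   & 8-c\\
  b_1 & 2 & 0   & c-2 & 0\\\hline
  d_j & 4 & 5   & 5   & 5
\end{array}
\qquad\qquad
\begin{array}{c|c}
  S & \sum_{i\in S}\sum_j d_jx_{ij}\\\hline
  A_1 & c\\
  A_2 & 2c-3\\
  A_3 & c+4\\
  B_1 & c\\
  B_2 & 8\\
  B_3 & 15-c
\end{array}
\]
\caption{The weighted entries of $\Gamma(c)$, with the rows in the order of
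the path, and their sums over the six sides that avoid $o$.}
\label{famp}
\end{figure}

We first show that the two nonzero entries of row $a_1$ must be rounded as a
pair, and likewise those of row $b_1$.

\begin{lemma}\label{lpairs}
Let $c\in[3,6]$ and $\sigma\ge2c-6$. Consider a rounding of $\Gamma(c)$ with
$|e_\sigma(S)|<c$ for all $S\in\{A_1,A_2,B_1,B_2\}$.
\begin{enumerate}
\item[(a)] Exactly one of the columns $1,2$ goes to $a_1$.
\item[(b)] Column $4$ goes to $b_2$.
\item[(c)] Exactly one of the columns $1,3$ goes to $b_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If no column went to $a_1$, we would have $e_\sigma(A_1)=-c$. So at least one
of the columns $1,2$ goes to $a_1$. In the same way, at least one of the
columns $1,3$ goes to $b_1$. Next,
\[
  c>e_\sigma(A_2)=L(A_2)-(2c-3)+\sigma\ge L(A_2)-3,
\]
and hence $L(A_2)<9$. Any two columns together weigh at least $9$, so only one
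column goes to a row of $A_2$. This proves (a) and (b).

Finally, $c>e_\sigma(B_2)=L(B_2)-8$ gives $L(B_2)<14$. The columns $1,3,4$
together weigh $14$. By (b), the columns $1$ and $3$ cannot both go to $b_1$,
which proves (c).
\end{proof}

\noindent
Only the two alternating roundings remain, and each of them has a large error.

\begin{lemma}\label{lamp}
For every $c\in[3,6]$, the instance $\Gamma(c)$ is a $(2c-6,\,c)$-amplifier.
\end{lemma}

\begin{proof}
Let $\sigma\ge2c-6$, and suppose that some rounding has $|e_\sigma(S)|<c$ for
all six sides $S$ that avoid $o$. Then Lemma~\ref{lpairs} applies.

If column $1$ goes to $a_1$, then column $2$ goes to $b_3$, column $3$ goes to
$b_1$, and column $4$ goes to $b_2$. Thus
\[
  e_\sigma(B_3)=15-(15-c)=c .
\]
If column $1$ goes to $b_1$, then column $2$ goes to $a_1$, column $3$ goes to
$a_3$, and column $4$ goes to $b_2$. Thus
\[
  e_\sigma(A_3)=10-(c+4)+\sigma\ge c .
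\]
Both cases contradict the assumption.
\end{proof}

\noindent
Lemma~\ref{lamp} alone already refutes~\eqref{eMS}. Let $c=\frac{61}{12}$, take
six copies of $\Gamma(c)$ with disjoint columns, and identify their outputs.
Add one column of weight $5$ whose weighted entry is $\frac56$ in each of the
six inputs. In any rounding, this column goes to the input of some copy and
adds $5-\frac56=2c-6$ to the error of that row. So this instance with $25$
columns forces error $\frac{61}{12}>5=\dmax$, and Lemma~\ref{lflow} turns it
into a network with $25$ sinks.

By~\cite{TVZ}, such a network cannot be planar. Indeed, each copy contains a
subdivision of $K_{3,3}$ with classes $\{a_1,a_3,b_2\}$ and $\{a_2,b_1,b_3\}$.

\subsection{Final Result}

Repeated use of Lemmas~\ref{linsert} and~\ref{lamp} gives the following.

\begin{theorem}\label{ttree}
For every integer $k\ge0$ there is a tree instance with $15^k$ edges and
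$\frac47(15^k-1)$ columns, all of weight $4$ or $5$, that forces error
$s_k:=6(1-2^{-k})$.
\end{theorem}

\begin{proof}
For $k=0$, take a single edge and no columns. Assume that the instance for $k$
has been constructed, and let $c:=s_{k+1}$. Then $c\in[3,6]$ and $2c-6=s_k$. By
Lemma~\ref{lamp}, $\Gamma(c)$ is an $(s_k,s_{k+1})$-amplifier. It has six edges
and four columns. Lemma~\ref{linsert} now gives an instance that forces error
$s_{k+1}$. It has $15^{k+1}$ edges and
$\frac47(15^k-1)+8\cdot15^k=\frac47(15^{k+1}-1)$ columns.
\end{proof}

\noindent
For $k\ge1$ we have $\dmax=5$, and the number of rows and columns together is
$15^k+1+\frac47(15^k-1)\le2\cdot15^k$. Hence Theorem~\ref{tflow} follows from
Theorem~\ref{ttree} and Lemma~\ref{lflow}.

\section{Weighted Carpooling}

In this section we prove Theorem~\ref{tmatrix}. All rows now see the columns
in the same order, and Lemma~\ref{linsert} does not preserve this structure.
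We instead use many disjoint blocks and one common row. A counting argument in
the common row finds a block in which the pairs are forced.

\begin{proof}[Proof of Theorem~\ref{tmatrix}]
Let $N:=\lceil1/\eps\rceil$. The matrix has $N$ consecutive blocks of six
columns each. Every block has three rows $a,b,r$ of its own, which are zero
outside the block. One further row $h$ is shared by all blocks. The weighted
entries of a block are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
   & 1 & 2 & 3 & 4 & 5 & 6\\\hline
 a & \half-\theta & 0 & 0 & \half+2\theta & \half+\eps & \lambda-\half+\theta\\
 b & \lambda-\half+\theta & \tfrac32-\lambda & \half+\eps & \half-2\theta & 0 & 0\\
 r & 0 & \lambda-\half & 0 & 0 & 0 & \tfrac32-\lambda-\theta\\
 h & 0 & 0 & \half-\eps & 0 & \half-\eps & 0\\\hline
 d_j & \lambda & 1 & 1 & 1 & 1 & 1
\end{array}
\]
Since $0<\eps<\theta\le\frac1{10}$ and $\half<\lambda<1$, each column has two
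positive entries and is zero elsewhere. Suppose that some rounding has absolute
error less than $c:=1+\theta-\eps$ in every initial row interval.

The weighted entries of row $h$ sum to $N(1-2\eps)$. If every block sent a
column to $h$, the error of this row would be at least $2N\eps\ge2>c$. So some
block sends no column to $h$. From now on we consider only this block. Its
column $3$ goes to $b$, and its column $5$ goes to $a$.

We claim that exactly one of the columns $1,4$ goes to $a$. The weighted
entries of row $a$ up to column $4$ sum to $1+\theta>c$, so at least one of
them does. If both did, the error of row $a$ up to column $5$ would be
\[
  (\lambda+2)-(\tfrac32+\theta+\eps)=\lambda+\half-\theta-\eps\ge c,
\]
because $2\theta\le\lambda-\half$. This proves the claim. The weighted entries
of row $b$ sum to $1+\theta$ up to column $2$, and to $\frac32+\theta+\eps$ up
to column $3$. So the same argument shows that exactly one of the columns $1,2$
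goes to $b$.

If column $1$ goes to $a$, then the columns $2,3,4$ all go to $b$. The error of
row $b$ up to column $4$ is then
\[
  3-(2-\theta+\eps)=c,
\]
a contradiction. Hence column $1$ goes to $b$. Then column $2$ goes to $r$, and
the columns $4,5$ go to $a$. If column $6$ goes to $r$, the error of row $r$ up
to column $6$ is $2-(1-\theta)>c$. If it goes to $a$, the error of row $a$ up
to column $6$ is
\[
  3-(1+\lambda+2\theta+\eps)=2-\lambda-2\theta-\eps\ge c,
\]
because $3\theta\le1-\lambda$. Either way we have a contradiction.
\end{proof}

\end{document}
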